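\documentclass[a4paper, 11pt]{amsart}

\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\Gt}{\mathsf{G}_2}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\newcommand{\Eff}{\overline{\mathrm{Eff}}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
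\newtheorem{defin}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\title[]{Global branching laws by weak Fano quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G\subseteq G'$ be complex semisimple groups. We determine all pairs $(G,G')$ for which a single GIT quotient $Y$ of the flag variety of $G\times G'$ carries every branching law. Such a quotient exists if and only if each nonzero semisimple element of $\fg$ has rank at least six on $\fg'/\fg$, and we list the exceptions. When it exists, $Y$ can be chosen to be a weak Fano variety whose Cox ring is exactly the branching algebra.

For every pair, exceptional or not, we also construct a global Okounkov body whose fibres give the order of growth and the leading coefficient of the multiplicities over the whole branching cone, including its boundary.
\end{abstract}

\maketitle

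\section{Introduction}

Let $G\subseteq G'$ be connected complex semisimple groups with Lie algebras $\fg\subseteq\fg'$. A pair $\nu=(\mu,\lambda)$ of dominant weights defines irreducible modules $W_\mu$ of $\fg$ and $V_\lambda$ of $\fg'$, and a multiplicity
\begin{align*}
m(\nu):=\dim\Hom_\fg(W_\mu,V_\lambda).
\end{align*}
The variety $X:=G/B\times G'/B'$ carries a line bundle $L_\nu$ with space of sections $W_\mu^*\otimes V_\lambda$. Thus $m$ is the Hilbert function of the \emph{branching algebra}
\begin{align*}
A:=\bigoplus_\nu A_\nu,\qquad A_\nu:=H^0(X,L_\nu)^\fg .
\end{align*}
The degrees occurring in $A$ span the \emph{branching cone} $\Gamma$. We write $n$ for the order of growth of $k\mapsto m(k\nu)$ when $\nu$ is in the relative interior of $\Gamma$.

Sepp\"anen (\cite[Theorem 1.1]{S}) proposed to study all these multiplicities on one GIT quotient $Y$ of $X$ by $G$. His theorem says that $Y$ is a Mori dream space with pseudo-effective cone $\Gamma$, and that the fibres of a global Okounkov body of $Y$ give the asymptotic multiplicities at interior points of $\Gamma$. It is stated for all pairs. However, as Sepp\"anen and Tsanov point out in \cite{ST2}, the construction needs a \emph{$G$-movable chamber}: the GIT class of an ample line bundle $L$ such that $X^{ss}(L)$ equals $X^s(L)$ and has a complement of codimension at least two. Such chambers need not exist, and they ask when they do.

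We answer this question for every branching problem, and we strengthen the conclusions of Sepp\"anen's theorem. For an ideal $\fh$ of $\fg$, let $\fh'$ be the ideal of $\fg'$ generated by $\fh$. We call $\fh\neq0$ \emph{exceptional} if $\fh=\fh'$, or if $(\fh,\fh')$ is isomorphic to one of the following pairs, with the standard or the diagonal embedding:
\begin{gather*}
(\fsl_r,\fsl_{r+1}),\ r\geq2;\qquad (\fsp_{2r},\fsp_{2r+2}),\ r\geq1;\\
(\fso_r,\fso_{r+1}),\ (\fso_r,\fso_{r+2}),\ r\geq3;\\
(\fsl_2,\fsl_2^{\oplus3}),\quad(\fsl_3,\fsl_3^{\oplus2}),\quad(\fso_3,\fsl_3),\quad(\fsl_3,\Gt),\quad(\Gt,\fso_7).
\end{gather*}

\begin{thm}\label{T: main}
\noindent (i) For every pair $(G,G')$ there is a closed convex cone $\Delta\subseteq\R^n\times\Gamma$, with surjective projection $p:\Delta\to\Gamma$, such that for every integral point $\nu$ of $\Gamma$, interior or not,
\begin{align*}
\lim_{\substack{k\to\infty\\ m(k\nu)\neq0}}\frac{m(k\nu)}{k^{\kappa}}=\Vol_\kappa(p^{-1}(\nu)),\qquad\text{where }\kappa=\dim p^{-1}(\nu).
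\end{align*}

\noindent (ii) The following conditions are equivalent.
\begin{itemize}
\item[(a)] There are a normal projective variety $Y$ of dimension $n$ and a linear isomorphism $\Gamma\cong\Eff(Y)$ under which $n!\Vol_n(p^{-1}(\nu))$ becomes the volume function of $Y$.
\item[(b)] $X$ has a $G$-movable chamber.
\item[(c)] Every nonzero semisimple element of $\fg$ has rank at least $6$ on $\fg'/\fg$.
\item[(d)] $\fg$ has no exceptional ideal.
\end{itemize}

\noindent (iii) If these conditions hold, there is a $G$-movable chamber whose quotient $Y$ is weak Fano: it is $\Q$-factorial and log terminal, and $-K_Y$ is nef and big. The group $\Cl(Y)$ is a sublattice of finite index in $\Pic(X)$, and
\begin{align*}
\Cox(Y)\cong A
\end{align*}
as graded rings. Up to a unimodular change of coordinates, $\Delta$ is the global Okounkov body of $Y$ for an infinitesimal flag.
\end{thm}

Part (i) covers the weights for which $\mu$ or $\lambda$ is singular. These lie on the boundary of $\Gamma$, where \cite{S} gives no formula. Part (ii) shows that for the exceptional pairs no variety at all, quotient or not, has the properties asserted in \cite[Theorem 1.1]{S}. Part (iii) replaces ``Mori dream space'' by ``weak Fano variety''. It also gives each multiplicity $m(\nu)$ itself as the dimension of a space of sections on $Y$. In \cite{S} and \cite{ST2} one must first pass to a multiple of $\nu$, and $A$ is only shown to be a finite extension of a Cox ring of $Y$.

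As an example, take the diagonal embedding $G\subseteq G^{k-1}$, so that $X=(G/B)^k$. The smallest dimension of a nonzero semisimple adjoint orbit is $2$ for $\fsl_2$, is $4$ for $\fsl_3$, and is at least $6$ for the other simple Lie algebras. Condition (c) therefore holds for all $G$ if $k\geq5$. For $k=4$ it excludes exactly the factors of type $A_1$. For $k=3$, the tensor product problem, it excludes exactly the factors of types $A_1$ and $A_2$.

We now describe the closest earlier work. The inequalities of $\Gamma$ were brought into minimal form by Ressayre (\cite{R}). Movable chambers for a subgroup acting on an arbitrary complete flag variety, a setting more general than ours, are studied in \cite{ST1} for principal $SL_2$-subgroups and in \cite{ST2} in general. The latter paper gives criteria in terms of dimensions of unstable strata, and a numerical sufficient condition. It obtains movable chambers on $(G/B)^k$ for large $k$, and for $k\geq5$ when $G$ is classical. The sufficient conditions of Tsanov and Staneva (\cite{TS}) force the cone to fill the Weyl chamber, which a branching cone never does when $G$ is nontrivial. For a maximal torus acting on $G/B$, Barban, Bianco and Sol\'a Conde (\cite{BBS}) recently identified the Cox ring of a quotient by showing, as we do here, that the action is free in codimension one.

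For one fixed weight, convex bodies computing asymptotic multiplicities go back to Okounkov (\cite{Ok}) and to Kaveh and Khovanskii (\cite{KK1}, \cite{KK2}). The point of (i) is that these bodies can all be made the fibres of one closed cone. For an arbitrary flag, a boundary fibre of the global body of \cite{LM} may be larger than the Okounkov body of the corresponding divisor; see \cite{CPW} and Remark \ref{R: flags}.

Several of our tools are borrowed. The idea of testing the anticanonical linearization is from \cite{ST2}. Filtering tangent spaces by a one-parameter subgroup is a method of \cite{BK} and \cite{RR}, and the function $S$ of Section 2 appears in another context in \cite{BeK}. The Wronskian argument in Section 5 is modelled on \cite{SV}. Okounkov bodies for infinitesimal flags at very general points are studied in \cite{LM} and \cite{FL}.

Section 2 fixes notation and recalls the facts we need. In Section 3 we show that a divisor which is not stable for $-K_X$ forces an inequality on the module $\fg'/\fg$, and we classify its solutions. In Section 4 we construct $Y$ and prove (ii). The cone $\Delta$ is treated in Section 5.

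\section{Preliminaries}

The objects $X$, $A$ and $\Gamma$ depend only on the Lie algebras, so we assume that $G'$ is adjoint. Let $\Lambda\subseteq\Pic(X)$ be the subgroup of $G$-linearizable line bundles. It has finite index, it contains all degrees of $A$, and linearizations are unique. We write $\Pic(X)$ additively.

Let $\fm\cong\fg'/\fg$ be the orthogonal complement of $\fg$ for the Killing form of $\fg'$. It is an orthogonal $\fg$-module. The subalgebra generated by $\fm$ is an ideal of $\fg'$ whose orthogonal complement lies in $\fg$. Hence, if $\fg$ and $\fg'$ have \emph{no common ideal} other than $0$, then $\fm$ generates $\fg'$ and is a faithful $\fg$-module.

Fix maximal tori $T\subseteq T'$ of $G$ and $G'$. For a rational one-parameter subgroup $\tau$ of $T$ and a $\fg$-module $M$, let $S(M)=S(\tau,M)$ be the sum of the positive eigenvalues of $\tau$ on $M$, counted with multiplicity. It is additive in $M$, and $S(M^*)=S(M)$ because $\tau$ has trace zero. As a function of $\tau$ it is convex and invariant under the Weyl group. Averaging $\tau$ over a subgroup of the Weyl group therefore does not increase $S$. In particular, neither does projecting $\tau$ to an ideal of $\fg$. We write $a=a(\tau)$ for the largest eigenvalue of $\tau$ on $\fm$, and $R_j$ for the irreducible $\fsl_2$-module of dimension $j+1$.\\

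A nontrivial one-parameter subgroup $\tau$ of $T$ grades $\fg\oplus\fg'$. Let $P_\tau\subseteq G\times G'$ be the parabolic subgroup with Lie algebra $(\fg\oplus\fg')_{\geq0}$. In a $P_\tau$-orbit $\Omega\subseteq X$, the $\tau$-fixed points form one orbit of the Levi subgroup. Let $w(L,\tau,\Omega)$ be the weight of $\tau$ on the fibre of $L$ at any of them. This is a nonzero linear form in $L\in\Pic(X)_\Q$.

The restrictions to $T$ of the roots of $\fg'$ cut the space of rational one-parameter subgroups into pointed cones. Let $\Xi$ be the finite set of primitive generators of their rays. We use the Hilbert--Mumford criterion in the following form (cf. \cite[Theorem I]{ST2}).

\begin{lemma}\label{L: HM}
Let $L$ be ample. A point $x$ is stable (resp. semi-stable) if and only if $w(L,\tau,\Omega)>0$ (resp. $\geq0$) for all $\tau\in\Xi$ and all $P_\tau$-orbits $\Omega$ with $x\in G\Omega$.
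\end{lemma}

\begin{proof}
With all nontrivial $\tau$ in place of $\Xi$, this is \cite[Theorem 2.1]{MFK}. Any $\tau$ is a positive combination $\sum c_i\tau_i$ of elements $\tau_i\in\Xi$ with $P_\tau\subseteq P_{\tau_i}$. Evaluation at a $(T\times T')$-fixed point of $\Omega$ gives $w(L,\tau,\Omega)=\sum c_i\,w(L,\tau_i,P_{\tau_i}\Omega)$.
\end{proof}

The algebra $A$ is a finitely generated normal domain with $A_0=\C$, graded by the lattice which its degrees generate. By a theorem of Altmann and Hausen (\cite[Theorem 3.4]{AH}), there are then a normal projective variety $\widehat Y$ and semi-ample $\Q$-divisors $D(\nu)$, for rational $\nu\in\Gamma$, such that on this lattice
\begin{align}
A_\nu=H^0(\widehat Y,D(\nu))\subseteq K:=\C(\widehat Y),\label{E: AH}
\end{align}
compatibly with multiplication. The map $\nu\mapsto D(\nu)$ is linear on each cone of a finite rational subdivision of $\Gamma$, and $D(\nu)$ is big for $\nu$ in the relative interior. Thus $\dim\widehat Y=n$, and the \emph{asymptotic multiplicity}
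\begin{align}
f(\nu):=D(\nu)^n/n!=\lim m(k\nu)/k^n\qquad(k\text{ sufficiently divisible})\label{E: f}
\end{align}
is piecewise polynomial and homogeneous of degree $n$. We shall see in Section 5, independently of Sections 3 and 4, that $f(\nu)=\Vol_n(p^{-1}(\nu))$.

\section{Unstable divisors}

Throughout this section $\fg$ and $\fg'$ have no common ideal, so that $a>0$ for $\tau\neq0$. Let $I(\Omega)$ be the multiset of positive weights of $\tau$ on $T^*_{x_0}X$, where $x_0\in\Omega$ is $\tau$-fixed. Let $I(\fg)$ be the multiset of positive weights of $\tau$ on $\fg$.

\begin{prop}\label{P: key}
(i) If $G\Omega$ is dense in $X$, then $w(-K_X,\tau,\Omega)>0$.

\noindent (ii) If $G\Omega$ has codimension one, then
\begin{align*}
w(-K_X,\tau,\Omega)\geq S(\fm)-2a,
\end{align*}
with equality only if $I(\Omega)=I(\fg)\sqcup\{a\}$.
\end{prop}

\begin{proof}
Use the Killing form of $\fg'$ on both summands of $\fg\oplus\fg'$ to identify $T_x^*X$ with the nilradical of the stabilizer of $x$. The absolute values of the weights on $T_{x_0}X$ add up to $S(\fg)+S(\fg')=2S(\fg)+S(\fm)$. Let $i_j$ and $g_j$ be the numbers of elements $\geq j$ in $I(\Omega)$ and in $I(\fg)$. Then
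\begin{align}
w(-K_X,\tau,\Omega)=2S(\fg)+S(\fm)-2\sum_{j\geq1}i_j=S(\fm)-2\sum_{j\geq1}(i_j-g_j).\label{E: weight}
\end{align}

For $x\in\Omega$ and $j\geq1$, put $E_j(x):=T_x^*X\cap(\fg\oplus\fg')_{\geq j}$. Since $(\fg\oplus\fg')_{\geq j}$ is $P_\tau$-stable, $\dim E_j(x)=i_j$ for all $x\in\Omega$. The transpose of the infinitesimal action of $G$ gives a map $E_j(x)\to\fg^*$. Its image annihilates $\fg_{>-j}$, so it has dimension at most $g_j$. Its kernel thus has dimension at least $i_j-g_j$, and it annihilates $T_x\Omega+\fg\cdot x$.

Let $Z$ be the closure of $G\Omega$. By generic smoothness, $T_x\Omega+\fg\cdot x=T_xZ$ for general $x\in\Omega$. Hence $i_j-g_j\leq\codim Z$ for all $j$, and (i) follows from \eqref{E: weight}.

Now let $Z$ be a divisor. For (ii) it remains to show that $i_j\leq g_j$ when $j>a$. If not, the conormal line of $Z$ at a general $x\in\Omega$ is spanned by some $(\xi,\xi')\in E_j(x)$. As $j>a$, we have $\xi'\in\fg'_{\geq j}\subseteq\fg$, so $\xi'$ is orthogonal to $\fm$. The vector fields given by $0\oplus\fm$ are therefore tangent to $Z$ at $x$. Because $\fm$ is $G$-stable, they are tangent to $Z$ on a dense subset, and so they preserve $Z$. Since $\fm$ generates $\fg'$, the divisor $Z$ is stable under $\{1\}\times G'$. It is also stable under the diagonal $G$, hence under $G\times G'$. This is impossible.
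\end{proof}

By (i) and Lemma \ref{L: HM}, a general point of $X$ is stable for all $L$ near $-K_X$. Since $K\subseteq\C(X)^G$, we obtain
\begin{gather}
\dim\Gamma=\rk\fg+\rk\fg',\qquad -K_X\in\mathrm{Int}(\Gamma),\label{E: full}\\
n\leq\dim X-\dim G=\tfrac12(\dim\fm-\rk\fg-\rk\fg').\label{E: n}
\end{gather}

We next solve the inequality $S(\fm)\leq2a$. For an ideal $\fh\subseteq\fg$, let $N=N(\fh)$ be the sum of the nontrivial irreducible $\fh$-submodules of $\fm$, and let $\tau_\fh$ be the projection of $\tau$ to $\fh$.

\begin{lemma}\label{L: modules}
If $\tau\neq0$ and $S(\fm)\leq2a$, then for some ideal $\fh$ the pair $(\fh,N)$ is one of the following:
\begin{itemize}
\item[(1)] $(\fso_r,\C^r)$, $(\fso_r,2\C^r)$ or $(\fsl_r,\C^r\oplus\C^{r*})$ with $r\geq3$, or $(\fsp_{2r},2\C^{2r})$ with $r\geq1$;
\item[(2)] $(\fsl_2,R_4)$, $(\fsl_3,\fsl_3)$, $(\Gt,\C^7)$ or $(\fso_7,\C^8)$;
\item[(3)] $\fsl_2$ with $R_2\oplus2R_1$, $R_4\oplus R_2$, $R_4\oplus2R_1$ or $R_6$; \ $\fsl_2\oplus\fsl_2$ with $R_2\otimes R_2$ or $R_3\otimes R_1$; \ or $(\fsp_4,\fsp_4)$.
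\end{itemize}
In case (3) we may moreover assume that $S(\tau_\fh,N)=2a$.
\end{lemma}

\begin{proof}
Choose an irreducible submodule of $\fm$ on which $\tau$ has the eigenvalue $a$. Let $\fh$ be the sum of the simple ideals which act nontrivially on it and in which $\tau$ has a nonzero component. The submodule is a multiple of a faithful irreducible $\fh$-module $M$, with highest weight $\chi$, say. We replace $\tau$ by $\tau_\fh$ and make it dominant. Then $\chi(\tau)=a$, and still $S(\fm)\leq2a$.

Now $S$ is positive on every nontrivial $\fh$-module. So a submodule of $N$ with $S\geq2a$ is all of $N$. This applies to $M$ if $\chi$ is a sum of other, pairwise distinct, weights of $M$; we then call $M$ \emph{tight}. If $M$ is not orthogonal, then $M\oplus M^*\subseteq\fm$, whence $S(M)=a$ and $N=M\oplus M^*$.\\

\emph{Step 1: $\fh$ is simple.} Write $\chi=\sum_{i\in J}k_i\omega_i$ with $k_i>0$. Let $F$ be the closed orbit in $\PP(M)$, and $d:=\dim F$. There are $d$ positive roots $\alpha$ not orthogonal to $\chi$, and their sum is the anticanonical weight $\delta=\sum_{i\in J}\iota_i\omega_i$ of $F$. Adding the weights $\chi$ and $\chi-\alpha$ of $M$ gives
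\begin{align*}
S(M)\geq(d+1)\chi(\tau)-\delta(\tau).
\end{align*}
All $\omega_i(\tau)$ are positive. Hence some $i\in J$ satisfies
\begin{align}
\iota_i\geq(d-1)k_i,\quad\text{and even }\iota_i\geq dk_i\text{ if $M$ is not orthogonal.}\label{E: index}
\end{align}
From the list of flag varieties of Picard number one, recall that in dimension $d$ the index is at least $d-1$ only for $\PP^d$ (index $d+1$), the quadrics with $d\geq3$ (index $d$), and $\mathrm{Gr}(2,5)$ (index $d-1$).

Suppose that $|J|>1$. Then $\iota_i$ is the index of the fibre of the projection of $F$ which forgets the node $i$. The base has dimension at least $2$, with equality only for $\fsl_3$. So $\iota_i\leq d-1$, and \eqref{E: index} shows that $\fh=\fsl_3$, $k_i=1$ and $M$ is orthogonal. Thus $M$ is the adjoint module.

Suppose that $\chi=k\omega_i$. By \eqref{E: index}, $F\neq\mathrm{Gr}(2,5)$. If $F$ is a quadric with $d\geq3$, then $k=1$, and $(\fh,M)$ is $(\fso_r,\C^r)$, $(\Gt,\C^7)$ or $(\fso_7,\C^8)$. If $F=\PP^d$ and $k=1$, then $\fh$ is $\fsl(M)$ or $\fsp(M)$, and we are in case (1). If $F=\PP^d$ and $k\geq2$, then $M$ is orthogonal by \eqref{E: index}. For $d\geq2$ only the adjoint module of $\fsp_4$ remains. For $d=1$ we have $M=R_k$ with $k$ even and $S(M)/a=(k+2)/4$, so $k\leq6$.

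The modules $R_6$, $\fsl_3$, $\fsp_4$, $\C^7$ of $\Gt$ and $\C^8$ of $\fso_7$ are tight. The cases $\fh=\fso(M)$ and $M=R_4$ are left to Step 3.\\

\emph{Step 2: $\fh$ is not simple.} Write $M=M_1\otimes M_2$ according to a splitting of $\fh$. Let $d_i=\dim M_i$, and let $a_i>0$ be the largest eigenvalue on $M_i$, so that $a=a_1+a_2$. Adding the eigenvalues in which at least one of the two factors is highest gives
\begin{align*}
S(M)\geq(d_2-1)a_1+(d_1-1)a_2 .
\end{align*}
If $S(M)=a$, then $M=R_1\otimes R_1$. So $M$ is orthogonal in any case. From $S(M)\leq2a$ we get either $d_1=d_2=3$ or, say, $d_2=2$. In the first case $M=R_2\otimes R_2$.

In the second case $M_1$ is symplectic, with eigenvalues $\pm b_1,\ldots,\pm b_l$, where $b_i\geq0$ and $b_1=a_1$. Then
\begin{align}
S(M)=2\sum_i\max(b_i,a_2)\geq2a_1+2(l-1)a_2,\label{E: max}
\end{align}
so $l\leq2$. Thus $M_1$ is $R_1$, $R_3$ or the module $\C^4$ of $\fsp_4$. The modules $R_2\otimes R_2$, $R_3\otimes R_1$ and $\C^4\otimes R_1$ are tight, and for the last of them the ideal $\fsp_4$ falls under (1). There remains $R_1\otimes R_1$, for which $\fh=\fso(M)$.\\

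\emph{Step 3: $(\fh,M)=(\fso_r,\C^r)$ or $(\fsl_2,R_4)$.} Write $N\cong M\oplus N_1$, with $N_1$ orthogonal.

If $\fh=\fsl_2$, scale $\tau$ to be the coroot. Both for $M=R_2$ and for $M=R_4$ we get $S(N_1)\leq2$. So $N_1$ is $0$, $R_2$ or $2R_1$, and in the last two cases $S(N)=2a$.

If $r\geq5$, averaging over the Weyl group of $\fso_{r-2}$ and scaling reduces us to $\tau=(1,0,\ldots,0)$ and $S(N_1)\leq1$. On the module with highest weight $(\lambda_1,\lambda_2,\ldots)$, the $\lambda_1$-eigenspace of $\tau$ is the $\fso_{r-2}$-module with highest weight $(\lambda_2,\ldots)$. So $S\leq1$ only for $\C^r$ and for the four-dimensional spin modules of $\fso_5$ and $\fso_6$, and for these $S=1$. The spin modules are not orthogonal. Hence $N_1$ is $0$ or $\C^r$.

If $r=4$, write $\tau=(s,t)$ in terms of the two coroots, with $s\geq t>0$. Then $a=s+t$ and $S(M)=2s$, so $S(N_1)\leq2t$. If one factor $\fsl_2$ acts trivially on $N_1$, that factor falls under (1). Assume otherwise. The coroot of $\fsl_2$ has $S\geq2$ on any nontrivial orthogonal module. It follows that $s=t$, and that $N_1$ is not a sum of two nonzero orthogonal modules. So both factors act nontrivially on each constituent of $N_1$. Since the eigenvalues on $N_1$ are at most $2s$, we get $N_1=R_1\otimes R_1=\C^4$.
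\end{proof}

\begin{defin}
An ideal $\fh\subseteq\fg$ is \emph{borderline} if $(\fh,\fh',N)$ occurs in the following table.
\begin{center}
\small
\begin{tabular}{lllll}
&$\fh$&$\fh'$&$N$&eigenvalues\\ \hline
B1&$\fsl_2$&$\fsl_2\oplus\fsl_3$ or $\fsl_2\oplus\fsp_4$&$R_2\oplus2R_1$&$2,1,1$\\
B2&$\fsl_2$&$\fsl_2\oplus\fsl_3$&$R_4\oplus R_2$&$4,2,2$\\
B3&$\fsl_2$&$\fsp_4$&$R_6$&$6,4,2$\\
B4&$\fso_4$&$\fsl_4$&$R_2\otimes R_2$&$2,1,1$\\
B5&$\fso_4$&$\Gt$&$R_3\otimes R_1$&$3s\pm t,\ t\pm s$ \ $(0<s\leq t\leq3s)$\\
B6&$\fsp_4$&$\fsp_4\oplus\fsp_4$&$\fsp_4$&$2,1,1$
\end{tabular}
\end{center}
\end{defin}

In B1 the projection of $\fh$ to the second summand is a long root $\fsl_2$, and in B2 and B3 the subalgebra is principal. The last column lists, up to scaling, the positive eigenvalues on $N$ of those nonzero $\tau$ in $\fh$ for which $S(N)=2a$; in B5 one of the four entries may be zero. Indeed, in coroot coordinates $\tau=(s,t)$ this equation means $s=t$ in B4, and $s\leq t\leq3s$ in B5, by \eqref{E: max}. In B6, a dominant $\tau=(x,y)$ in the usual coordinates has $S(N)=4x+2y$ and $a=2x$, so $y=0$.

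\begin{lemma}\label{L: pairs}
An ideal of type (1) or (2) in Lemma \ref{L: modules} is exceptional. An ideal of type (3) is borderline.
\end{lemma}

\begin{proof}
We have $\fh'=\fh\oplus N\oplus\fz$, where $\fz$ is the centralizer of $\fh$ in $\fh'$. The subalgebra generated by $\fh\oplus N$ is an ideal, so it is $\fh'$. Hence the reductive algebra $\fz$ acts faithfully on $N$, by skew endomorphisms commuting with $\fh$. Therefore $\dim\fz\in\{0,1,3\}$ if $N$ contains a doubled symplectic module, $\dim\fz\leq1$ for $(\fso_r,2\C^r)$ and $(\fsl_r,\C^r\oplus\C^{r*})$, and $\fz=0$ otherwise.

If a simple ideal of $\fh$ projects nontrivially to $j$ simple ideals of $\fh'$, then the $\fh$-module $N$ contains $j-1$ copies of it. So $\fh'$ is simple when $N$ has no such summand. (For $\fh=\fso_4$, note that both factors act on the same irreducible summands of $N$.)

For $\fso_r$ and $\fsl_r$ with $r\geq4$, and for $\fsp_{2r}$ with $r\geq2$, the modules in (1) satisfy $\Hom_\fh(N\otimes N,N)=0$. Then $\fh\oplus\fz$ is a symmetric subalgebra of the simple algebra $\fh'$, with isotropy module $N$. Cartan's classification (\cite[Ch. X]{H}) yields the four exceptional series.

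In the other cases $\fh'$ is determined by its dimension and by the fact that $\fh$ projects nontrivially to each of its simple ideals:
\begin{center}
\small
\begin{tabular}{lll|lll}
$(\fh,N)$&$\dim\fh'$&$\fh'$&$(\fh,N)$&$\dim\fh'$&$\fh'$\\ \hline
$(\fsl_2,R_2)$&$6$&$\fso_4$&$(\fsl_3,\C^3\oplus\C^{3*})$&$14,15$&$\Gt,\ \fsl_4$\\
$(\fsl_2,2R_1)$&$7,8,10$&$\fsl_3,\ \fsp_4$&$(\fsl_3,\fsl_3)$&$16$&$\fsl_3^{\oplus2}$\\
$(\fsl_2,2R_2)$&$9,10$&$\fsl_2^{\oplus3},\ \fso_5$&$(\Gt,\C^7)$&$21$&$\fso_7$\\
$(\fsl_2,R_4)$&$8$&$\fsl_3$&$(\fso_7,\C^8)$&$28$&$\fso_8$
\end{tabular}
\end{center}
The module $N$ identifies the embeddings as the exceptional ones, up to triality in the last case.

For the seven modules in (3), in the order given, $\dim\fh'$ lies in $\{10,11,13\}$, $\{11\}$, $\{12,13,15\}$, $\{10\}$, $\{15\}$, $\{14\}$ and $\{20\}$. No $\fsl_2$-subalgebra decomposes $\fsp_4$ as $2R_2\oplus2R_1$, which excludes dimension $10$ in the first case. In the third case $\fh'$ would be $\fsl_4$. But the only $\fsl_2$-subalgebra of $\fsl_4$ with odd eigenvalues on $\fsl_4$ is a root subalgebra, for which $R_4$ does not occur. The remaining possibilities are B1--B6.
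\end{proof}

\begin{prop}\label{P: border}
Assume that $\fg$ has no exceptional ideal, and let $\tau\neq0$. Then $S(\fm)\geq2a$. If equality holds, $\tau$ lies in a borderline ideal and has the eigenvalues shown in the table.
\end{prop}

\begin{proof}
Suppose that $S(\fm)\leq2a$. The two lemmas give a borderline ideal $\fh$ with $S(\tau_\fh,N)=2a$. The decomposition $\fm=N\oplus\fm^\fh$ is $\fg$-stable, and $S(\tau,N)\geq S(\tau_\fh,N)$. Hence $S(\fm)=2a$, and $\tau$ acts trivially on $\fm^\fh$.

The ideal $\fl$ generated by $\tau-\tau_\fh$ then acts trivially on $\fm^\fh$. So it acts faithfully on $N$, by skew endomorphisms commuting with $\fh$. If $\fl\neq0$, we must be in row B1, with $\fl=\fsl_2$ and $N(\fl)=2R_1$. Such an ideal is exceptional by Lemma \ref{L: pairs}. Thus $\tau=\tau_\fh$.
\end{proof}

In the borderline cases $-K_X$ may lie on walls defined by divisors. We now show that it can be moved to the stable side of all these walls at once.

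\begin{thm}\label{T: chamber}
If $\fg$ has no exceptional ideal, there is an ample line bundle $L$ such that $X^{ss}(L)=X^s(L)$, the complement of this set has codimension at least two, and
\begin{align*}
X^s(-K_X)\subseteq X^s(L)\subseteq X^{ss}(-K_X).
\end{align*}
\end{thm}

\begin{proof}
By Propositions \ref{P: key} and \ref{P: border}, $w(-K_X,\tau,\Omega)\geq0$ whenever $\codim G\Omega\leq1$. Call such a pair $(\tau,\Omega)$ \emph{critical} if equality holds. Then $\tau$ lies in a borderline ideal $\fh$, and $I(\Omega)=I(\fg)\sqcup\{a\}$. For each $\fh$ we find a line bundle $E_\fh$ of positive weight on all critical pairs belonging to $\fh$. We scale $\tau$ as in the table.

The elements of $I(\Omega)$ are the positive values on $\tau$ of the roots of the Borel subalgebra fixing $x_0$. Each is contributed by one simple factor of $\fg\oplus\fg'$. We shall use the following rule: \emph{if a contributing root is a sum of two roots which are positive on $\tau$, then one of these two contributes as well.}

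In B1, $I(\Omega)=\{2,2\}$. The factor $\fsl_3$ or $\fsp_4$ has positive root values $2,1,1$, and by the rule it cannot contribute $2$ without contributing $1$. So the two factors $\fsl_2$ each contribute $2$. We take for $E_\fh$ the canonical bundle of the flag variety $\PP^1$ of $\fh$.

In B2 and B3, $I(\Omega)$ is $\{2,4\}$ or $\{2,6\}$. The root of value $a$ is a sum of two roots of $\fh'$ which are positive on $\tau$. So $\fh'$ contributes both elements. In B4, $I(\Omega)=\{1,1,2\}$ and $\tau=\mathrm{diag}(1,0,0,-1)$. The root of value $2$ is a sum of two roots of value $1$ in two disjoint ways, so $\fh'$ contributes all three elements. In these three rows $\fh$ contributes nothing, and we take the anticanonical bundle of its flag variety.

In B5, $I(\Omega)=\{2s,2t,3s+t\}$. The six positive roots of $\Gt$ have the values
\begin{align*}
t-s,\quad3s-t,\quad2s,\quad s+t,\quad2t,\quad3s+t.
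\end{align*}
If $t=s$, the argument for B4 shows that $\fh$ contributes nothing. If $t>s$, a root of value $3s+t$ is a sum of roots of values $2s$ and $s+t$. Since $s+t\notin I(\Omega)$, the factor $\Gt$ contributes $2s$, and this value occurs only once in $I(\Omega)$. In both cases the factor $\fsl_2\subseteq\fh$ acting through $R_3$ contributes nothing. We take the anticanonical bundle of its flag variety.

In B6, $I(\Omega)=\{2,2,1,1\}$, and $\tau$ acts on three copies of the variety of isotropic flags $\ell\subset\Pi\subset\C^4$. At a fixed flag, its weights on $(\ell,\Pi/\ell)$ are $(1,0)$, $(0,1)$, $(0,-1)$ or $(-1,0)$. The respective contributions are $\{2,1,1\}$, $\{2,1\}$, $\{1\}$ and $\emptyset$. So the three flags have the types $(0,1)$, $(0,1)$, $(-1,0)$ in some order. The product of the three bundles $\ell^*$ then has weight $1$, and we take it for $E_\fh$.

In B2--B6 we have $\fz=0$, so $(\fh,\fh')$ is a direct summand of $(\fg,\fg')$, and it contains no other borderline ideal. In B1, $E_\fh$ comes from the flag variety of the simple ideal $\fh$. Hence a $\tau$ in one borderline ideal has weight zero on the bundles attached to the others. Thus $E:=\sum_\fh E_\fh$ has positive weight on every critical pair.

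Consider the finitely many linear forms $w(\cdot,\tau,\Omega)$ with $\tau\in\Xi$. Take $\varepsilon>0$ small, and let $L$ be a general rational class close to $-K_X+\varepsilon E$. Then $L$ is ample, and none of the forms vanishes at $L$. Those which are nonzero at $-K_X$ keep their sign, and those with $\codim G\Omega\leq1$ are positive. The claim now follows from Lemma \ref{L: HM}.
\end{proof}

\section{A weak Fano quotient}

To descend line bundles without passing to multiples, we need control of the finite stabilizers.

\begin{lemma}\label{L: free}
Assume that $\fg$ has no exceptional ideal, and let $L$ be ample. The points of $X^s(L)$ with nontrivial stabilizer form a set of codimension at least two.
\end{lemma}

\begin{proof}
The stabilizers of stable points are finite and fall into finitely many conjugacy classes (\cite{Lu}). So it suffices to show that $\codim GX^g\geq2$ for $1\neq g\in T$. Each component of the fixed point set $X^g$ has codimension
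\begin{align*}
\tfrac12\rk(g-1)|_{\fg\oplus\fg'}=\rk(g-1)|_\fg+\tfrac12\rk(g-1)|_\fm,
\end{align*}
and the centralizer of $g$ has codimension $\rk(g-1)|_\fg$ in $G$. Hence $\codim GX^g\geq\frac12\rk(g-1)|_\fm$. Suppose that $\rk(g-1)|_\fm\leq2$.

If $g$ is central in $G$, then $(g-1)\fm$ is an orthogonal $G$-module of dimension at most two, and so it is trivial. As $g$ fixes no nonzero vector in it, it is zero. Then $g$ acts trivially on $\fm$, hence on $\fg'$, and $g=1$.

Otherwise $\alpha(g)\neq1$ for some root $\alpha$ of $\fg$. Choose a basis of $\fm$ consisting of $\alpha$-strings of $T$-weight vectors. Of two neighbours in a string, $g$ moves at least one, and it moves at most two basis vectors in all. So the nontrivial part of $\fm$ as a module over the root subalgebra $\fsl_2$ has dimension at most $6$. Being orthogonal, it is $R_2$, $2R_1$, $R_4$ or $2R_2$. In each case $\tau=\alpha^\vee$ satisfies $S(\fm)\leq2a$. By Proposition \ref{P: border}, $\alpha$ is a root of a borderline ideal. But in every row of the table, the nontrivial part of $N$ under a root subalgebra has dimension at least $7$.
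\end{proof}

\begin{thm}\label{T: Fano}
Assume that $\fg$ has no exceptional ideal, and let $Y:=X^{ss}(L)/\!/G$ with $L$ as in Theorem \ref{T: chamber}.

\noindent (i) There is an isomorphism $\Lambda\to\Cl(Y)$, $\nu\mapsto[D_\nu]$, with $H^0(Y,D_\nu)\cong A_\nu$ for all $\nu\in\Lambda$. It induces $\Cox(Y)\cong A$ and $\Eff(Y)\cong\Gamma$.

\noindent (ii) The variety $Y$ is $\Q$-factorial and log terminal, and $-K_Y$ is semi-ample and big.

\noindent (iii) The quotient $Y_0:=X^{ss}(-K_X)/\!/G$ is a log terminal Fano variety. If $\fg$ has no borderline ideal, then also $\Cox(Y_0)\cong A$.
\end{thm}

\begin{proof}
Let $X^\circ\subseteq X^s(L)$ be the open set on which $G$ acts freely, and $Y^\circ$ its image. By Theorem \ref{T: chamber} and Lemma \ref{L: free}, the complement of $X^\circ$ in $X$ has codimension at least two. So has the complement of $Y^\circ$ in $Y$, since the quotient is geometric. By Luna's slice theorem, $\pi:X^\circ\to Y^\circ$ is a principal $G$-bundle over a smooth base. Hence
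\begin{align*}
\Cl(Y)=\Pic(Y^\circ)=\Pic^G(X^\circ)=\Pic^G(X)=\Lambda .
\end{align*}
Likewise $H^0(Y,D_\nu)=H^0(X^\circ,L_\nu)^G=A_\nu$, compatibly with products. The slice theorem also shows that $Y$ has finite quotient singularities, so it is $\Q$-factorial and log terminal. As $\Cl(Y)$ is finitely generated, $N^1(Y)_\R=\Lambda_\R$, and (i) follows.

The relative tangent bundle of $\pi$ is $X^\circ\times\fg$, whose determinant is trivial. Thus $-K_Y$ corresponds to $-K_X$, and it is big by \eqref{E: full}. It is semi-ample because $X^s(L)\subseteq X^{ss}(-K_X)$. This proves (ii).

By (i), $Y_0$ is the anticanonical model of $Y$. So $Y\to Y_0$ is crepant, and $Y_0$ is a log terminal Fano variety. If there is no borderline ideal, there are no critical pairs, and the complement of $X^s(-K_X)$ has codimension at least two. Then $Y\to Y_0$ contracts no divisor, and the two Cox rings agree.
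\end{proof}

We now turn to the exceptional pairs. Call a pair \emph{degenerate} if every point of a dense open subset of $\Gamma$ has a neighbourhood on which $\partial_\xi f=0$ for some nonzero $\xi$ in the span of $\Gamma$.

\begin{prop}\label{P: degenerate}
A pair with an exceptional ideal is degenerate.
\end{prop}

\begin{proof}
The function $f$ of a direct sum of pairs is the product of the functions of the summands. So a pair with a degenerate direct summand is degenerate. Since $f$ is piecewise polynomial of degree $n$, a pair with $n\leq1$ and $n<\dim\Gamma$ is degenerate as well. This covers the pair $(\fh,\fh)$, where $n=0$. We may thus assume that there is no common ideal, so that \eqref{E: full} and \eqref{E: n} apply.

Let $\fh$ be exceptional, and write $\fg=\fh\oplus\fl$. Outside the symplectic series, the centralizer of $\fh$ in $\fh'$ is abelian. Then $\fl$ projects trivially to $\fh'$, and we may assume that $(\fg,\fg')=(\fh,\fh')$. Formula \eqref{E: n} gives $n\leq1$ for all these pairs except $(\fso_r,\fso_{r+2})$.

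For $(\fso_r,\fso_{r+2})$, the Gelfand--Tsetlin rule says that $m(\mu,\lambda)$ counts the highest weights of $\fso_{r+1}$ which interlace both $\mu$ and $\lambda$. Their $\lceil r/2\rceil$ coordinates range independently over intervals whose lengths are piecewise linear in $(\mu,\lambda)$. So $f$ is piecewise a function of $\lceil r/2\rceil$ linear forms, and this number is less than $\dim\Gamma=2\lfloor r/2\rfloor+1$.

Finally, let $(\fh,\fh')=(\fsp_{2r},\fsp_{2r+2})$ and $\fg'=\fh'\oplus\fg''$. Then $\fl\subseteq\fsp_2\oplus\fg''$, and the multiplicity spaces of $(\fg,\fg')$ have the form
\begin{align*}
\Hom_\fl\big(W'',\,\Hom_\fh(W_\mu,V_\lambda)\otimes V''\big),
\end{align*}
where now $\mu$ and $\lambda$ are weights of $\fh$ and $\fh'$. By the theorem of Wallach and Yacobi (\cite{WY}), $\Hom_\fh(W_\mu,V_\lambda)$ is nonzero exactly when $\lambda_i\geq\mu_i\geq\lambda_{i+2}$ for all $i$, with $\lambda_{r+2}=0$. In that case it is isomorphic, as an $\fsp_2$-module, to $\bigotimes_{i=1}^{r+1}R_{c_{2i-1}-c_{2i}}$, where $c_1\geq\cdots\geq c_{2r+2}$ is the rearrangement of $\lambda_1,\ldots,\lambda_{r+1},\mu_1,\ldots,\mu_r,0$. Piecewise, therefore, $f$ depends on these $2r+1$ variables only through $r+1$ linear forms.
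\end{proof}

\begin{proof}[Proof of Theorem \ref{T: main} (ii)]
Theorem \ref{T: chamber} gives (d)$\Rightarrow$(b). The implication (b)$\Rightarrow$(a) is the argument of \cite[Theorem 4.2]{S} and \cite[Theorem IV]{ST2}. Namely, a multiple of every line bundle descends to the quotient by a movable chamber, and pull-back identifies the rational Picard groups and identifies sections with invariant sections.

Assume (a), and suppose that (d) fails. On the ample cone of $Y$ the volume function is $H\mapsto H^n$. By Proposition \ref{P: degenerate}, there is a nonzero $\xi\in N^1(Y)_\R$ along which this polynomial has zero derivative on an open set, and hence everywhere. In particular $n\geq1$. For ample $H$ we get $\xi\cdot H^{n-1}=0$, and also $\xi^2\cdot H^{n-2}=0$ if $n\geq2$. The Hodge index theorem gives $\xi=0$, a contradiction. So (a)$\Rightarrow$(d).

If $\fh$ is exceptional, then $N(\fh)$ is zero or of type (1) or (2) in Lemma \ref{L: modules}. On each of these modules some nonzero semisimple element has rank at most $4$. This proves (c)$\Rightarrow$(d).

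Conversely, suppose that a nonzero element of $\mathrm{Lie}(T)$ has rank at most $5$ on $\fm$. The weights of $\fm$ which vanish on it also vanish on some one-parameter subgroup $\tau\neq0$. Since $\fm$ is self-dual, $\tau$ has at most two positive eigenvalues, so $S(\fm)\leq2a$. Every row of the borderline table has at least three positive eigenvalues. By Proposition \ref{P: border}, there is an exceptional ideal. This proves (d)$\Rightarrow$(c).
\end{proof}

\section{Global branching laws}

In this section the pair $(G,G')$ is arbitrary, and we use the presentation \eqref{E: AH}. For rational $\nu\in\Gamma$, let $\varphi_\nu:\widehat Y\to Z_\nu$ be the fibration with connected fibres defined by $D(\nu)$. Put $K_\nu:=\C(Z_\nu)$ and $\kappa(\nu):=\dim Z_\nu$. The field $K_\nu$ is algebraically closed in $K$. It consists of the ratios of two elements of the same space $A_{k\nu}$.

Choose $x_1,\ldots,x_n\in K$ such that, for every $\nu$, the elements $x_{\kappa(\nu)+1},\ldots,x_n$ form a transcendence basis of $K$ over $K_\nu$. Very general linear combinations of one transcendence basis of $K$ have this property. Then choose a very general point $y\in\widehat Y$. We shall require $y$ to avoid countably many proper closed subsets, each defined without reference to $y$. To begin with, $y$ is a smooth point outside the supports of the $D(\nu)$, and the $x_i-x_i(y)$ are local coordinates at $y$.

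Order the exponents $\alpha\in\N_0^n$ by comparing the vectors $(|\alpha|,\alpha_n,\ldots,\alpha_2)$ lexicographically. The standard basis then satisfies $e_1<\cdots<e_n$. Let $v:K^\times\to\Z^n$ be the valuation which assigns to a function regular at $y$ the least exponent in its Taylor series. We define $\Delta\subseteq\R^n\times\Gamma$ as the closed convex cone generated by
\begin{align*}
\{(v(s),\nu)\mid 0\neq s\in A_\nu\},
\end{align*}
and write $\Delta_\nu\subseteq\R^n$ for its fibre over $\nu$. The fibres are nonempty, and $\Delta_\nu+\Delta_{\nu'}\subseteq\Delta_{\nu+\nu'}$. They are compact, because $|v(s)|$ is the multiplicity at $y$ of $\mathrm{div}(s)+D(\nu)$, which is at most a constant times $\|\nu\|$.

For rational $\nu$, the fibre $\Delta_\nu$ contains the Okounkov body
\begin{align*}
\Delta'_\nu:=\overline{\mathrm{conv}}\,\{v(s)/k\mid k\geq1,\ 0\neq s\in A_{k\nu}\},
\end{align*}
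and $0\in\Delta'_\nu$ since $D(\nu)$ is semi-ample. If $\nu$ is in the relative interior of $\Gamma$, then $\Delta_\nu=\Delta'_\nu$ by \cite[Proposition 4.9]{LM}.

\begin{lemma}\label{L: single}
Let $\nu\in\Gamma$ be integral and $\kappa=\kappa(\nu)$. Then $\Delta'_\nu$ is a $\kappa$-dimensional convex body in $\R^\kappa\times0$, and $m(k\nu)/k^\kappa$ tends to $\Vol_\kappa(\Delta'_\nu)$ as $k\to\infty$ with $m(k\nu)\neq0$.
\end{lemma}

\begin{proof}
Put $u_j:=x_{\kappa+j}-x_{\kappa+j}(y)$. As $y$ is general, $Z_\nu$ is smooth at $\varphi_\nu(y)$, and local coordinates $z_1,\ldots,z_\kappa$ there form, together with the $u_j$, local coordinates at $y$. After a linear change of the $z_i$, we have $z_i\equiv x_i-x_i(y)$ modulo the $u_j$ and terms of order two. Then $v(z^\alpha u^\beta)=(\alpha,\beta)$. So $v$ is also the least exponent in the coordinates $(z,u)$.

In particular $v(K_\nu^\times)=\Z^\kappa\times0$. This is the degree zero part of the group generated by the semigroup $\{(v(s),k)\mid0\neq s\in A_{k\nu}\}$, which has $m(k\nu)$ elements in degree $k$. For a graded semigroup with bounded Okounkov body, the growth is given by the dimension of the body and by its volume relative to this degree zero lattice (\cite[Corollary 1.16]{KK1}). This is the claim.
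\end{proof}

It remains to compare $\Delta_\nu$ with $\Delta'_\nu$ on the boundary. Fix a rational $\nu\in\Gamma$, and a rational $\eta$ in the relative interior of $\Gamma$ such that $D(\cdot)$ is linear on the cone spanned by $\nu$ and $\eta$. After scaling, $\nu$ and $\eta$ are degrees of $A$, the divisors $D:=D(\nu)$ and $H:=D(\eta)$ are Cartier and base point free, and $D$ is linearly equivalent to the pull-back of a very ample divisor on $Z_\nu$. Put
\begin{align*}
\kappa:=\kappa(\nu),\qquad e:=n-\kappa,\qquad h:=(H^e\cdot F)/e!>0,
\end{align*}
where $F$ is a general fibre of $\varphi_\nu$. For $c\geq0$, let
\begin{align*}
Q_c:=\{b\in\R^e\mid(0,b)\in\Delta_{\eta+c\nu}\}.
\end{align*}
These compact convex sets increase with $c$, since $0\in\Delta_\nu$. We let $\Vol_0$ of a point be $1$.

\begin{prop}\label{P: vertical}
We have $\lim_{c\to\infty}\Vol_e(Q_c)\geq h$.
\end{prop}

\begin{proof}
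We may assume that $e>0$. Fix $0\neq\sigma\in A_\nu$; by the choice of $y$ we have $v(\sigma)=0$. The section $\sigma$ defines an affine open neighbourhood $U\subseteq Z_\nu$ of $\varphi_\nu(y)$. For $j\geq1$, the $\mathcal O(U)$-module
\begin{align*}
M_j:=H^0(\varphi_\nu^{-1}(U),jH)=\bigcup_{c\in\N}\sigma^{-c}A_{j\eta+c\nu}\subseteq K
\end{align*}
has rank $r_j\sim hj^e$, by asymptotic Riemann--Roch on the generic fibre. We claim that $v$ takes at least $r_j$ values of the form $(0,\beta)$ on $M_j$.

Put $r=r_j$, and choose $\mathbf s=(s_1,\ldots,s_r)$ in $M_j$, linearly independent over $K_\nu$. Let $\theta_1,\ldots,\theta_e$ be the derivations of $K$ over $K_\nu$ dual to $dx_{\kappa+1},\ldots,dx_n$. Their common kernel is $K_\nu$. In the coordinates $(z,u)$ of Lemma \ref{L: single}, $\theta_i=\partial/\partial u_i$.

The vectors $\theta^\beta\mathbf s$, for $\beta\in\N_0^e$, span $K^r$. Indeed, their annihilator in $K^r$ is stable under the $\theta_i$. If it were nonzero, an element of minimal support with one entry equal to $1$ would be killed by all $\theta_i$. This would be a linear relation among the $s_i$ over $K_\nu$.

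Order $\N_0^e=0\times\N_0^e$ as above. Let $\mathcal B$ be the set of those $\beta$ for which $\theta^\beta\mathbf s$ is not in the $K$-span of the $\theta^\gamma\mathbf s$ with $\gamma<\beta$. Then $\mathcal B$ has $r$ elements, $\det(\theta^\beta s_i)_{\beta\in\mathcal B,\,i\leq r}\neq0$, and
\begin{align}
\theta^\gamma\mathbf s=\sum_{\beta\in\mathcal B,\ \beta<\gamma}c_{\gamma\beta}\,\theta^\beta\mathbf s\qquad(\gamma\notin\mathcal B)\label{E: wronski}
\end{align}
with $c_{\gamma\beta}\in K$. None of these data depends on $y$. We may therefore assume that the $s_i$ and the $c_{\gamma\beta}$ are regular at $y$, and that the determinant does not vanish there.

Fix $\beta\in\mathcal B$. There are power series $a_i(z)$ such that $s:=\sum_ia_i(z)s_i$ satisfies $\theta^\gamma s|_{u=0}=\delta_{\gamma\beta}$ for all $\gamma\in\mathcal B$. By \eqref{E: wronski}, $\theta^\gamma s|_{u=0}=0$ for every $\gamma<\beta$. So $s$ involves only monomials $z^\alpha u^\gamma$ with $\gamma\geq\beta$, and $u^\beta$ occurs. Its least exponent is thus $(0,\beta)$. Now replace each $a_i$ by an element of $\mathcal O(U)$ with the same Taylor expansion up to degree $|\beta|$. The least exponent does not change, because the order compares total degrees first. The new $s$ lies in $M_j$, which proves the claim.

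Hence the convex set $Q:=\bigcup_cQ_c$ contains at least $r_j$ points of $\frac1j\Z^e$. It has nonempty interior: a multiple of the big divisor $H$ embeds a neighbourhood of $y$, and so it has sections with the values $0,e_1,\ldots,e_n$. If $Q$ is unbounded, its volume is therefore infinite. If it is bounded, counting lattice points gives $\Vol_e(Q)\geq\lim r_j/j^e=h$.
\end{proof}

\begin{thm}\label{T: fibres}
For every rational $\nu\in\Gamma$ we have $\Delta_\nu=\Delta'_\nu$.
\end{thm}

\begin{proof}
For rational $\varepsilon>0$, the point $\nu+\varepsilon\eta$ is in the relative interior of $\Gamma$. We have $D^{\kappa+1}\equiv0$, and $D^\kappa\equiv\kappa!\Vol_\kappa(\Delta'_\nu)\,[F]$ by Lemma \ref{L: single}. Hence
\begin{align}
\Vol_n(\Delta_{\nu+\varepsilon\eta})=\frac{(D+\varepsilon H)^n}{n!}=h\Vol_\kappa(\Delta'_\nu)\,\varepsilon^e+O(\varepsilon^{e+1}).\label{E: expansion}
\end{align}
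This body contains $\Delta_\nu+\varepsilon\Delta_\eta$, whose volume is at least a positive constant times $\varepsilon^{n-\dim\Delta_\nu}$. So $\dim\Delta_\nu\leq\kappa$. Since $\Delta_\nu$ contains $\Delta'_\nu$, it lies in $\R^\kappa\times0$.

Fix $c$, and write $\nu+\varepsilon\eta=(1-c\varepsilon)\nu+\varepsilon(\eta+c\nu)$. For small $\varepsilon$ this gives
\begin{align*}
\Delta_{\nu+\varepsilon\eta}\supseteq(1-c\varepsilon)\Delta_\nu\times\varepsilon Q_c .
\end{align*}
Comparing volumes with \eqref{E: expansion} and letting $\varepsilon\to0$, we find
\begin{align*}
\Vol_\kappa(\Delta_\nu)\Vol_e(Q_c)\leq h\Vol_\kappa(\Delta'_\nu).
\end{align*}
As $c\to\infty$, Proposition \ref{P: vertical} yields $\Vol_\kappa(\Delta_\nu)\leq\Vol_\kappa(\Delta'_\nu)$. Nested convex bodies of the same positive volume are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: main} (i) and (iii)]
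Part (i) follows from Lemma \ref{L: single} and Theorem \ref{T: fibres}. Part (iii) follows from Theorem \ref{T: Fano}, except for the statement about $\Delta$.

For this, note that $\C(Y)=K$, so that $Y$ and $\widehat Y$ are isomorphic near $y$. The two resulting embeddings of the spaces $A_\nu$ into $K$ differ by a homomorphism $\Lambda\to K^\times$, whose values are units at the very general point $y$. The unimodular map $\alpha\mapsto(|\alpha|,\alpha_n,\ldots,\alpha_2)$ turns $v$ into the valuation of a flag on the blow-up of $Y$ at $y$. This flag consists of the exceptional divisor $\PP(T_yY)$ and the linear subspaces cut out successively by $dx_n,\ldots,dx_2$.
\end{proof}

\begin{rem}\label{R: flags}
The choice of flag matters in Theorem \ref{T: fibres}. On $\PP^1\times\PP^1$, take a flag whose curve is smooth of degree $d\geq2$ over the first factor. The Okounkov body of each ample class $\mathcal O(1,\varepsilon)$ contains the segment $0\times[0,d]$. Hence so does the fibre of the global body over $\mathcal O(1,0)$, although $h^0(\mathcal O(k,0))=k+1$.

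The proof of Theorem \ref{T: main} (i) uses only that $A$ is a finitely generated normal domain, graded by a lattice, with $A_0=\C$ and a pointed cone of degrees. It thus applies equally to a connected reductive subgroup $G$ of $G'$. The classification in (ii) does use that $G$ is semisimple. We make no claim that $\Delta$ is polyhedral; for that question see \cite[Section 5]{S} and \cite{PU}.
\end{rem}

\end{document}
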